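\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\per}{\opname{per}}
\newcommand{\add}{\opname{add}}
\newcommand{\str}{\opname{str}}
\newcommand{\tr}{\opname{tr}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\op}{^{op}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{L}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bp}{\mathbf{p}}
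\newcommand{\m}{\mathfrak{m}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Derived equivalences from arbitrary mutations]{Derived equivalences from arbitrary mutations of quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over any field, the derived endomorphism algebra of a basic silting object over a complete Ginzburg dg algebra is again a complete Ginzburg dg algebra, and we give a closed formula for its potential. In particular, Keller-Yang's derived equivalence extends to mutation at an arbitrary set of vertices, with loops and $2$-cycles allowed, under a finiteness condition which is necessary and sufficient. The converse of their theorem turns out to be false, even for non-degenerate Jacobi-finite potentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Earlier work and context}
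A potential on a quiver is a formal linear combination of oriented cycles. Derksen-Weyman-Zelevinsky \cite{DWZ} defined the mutation of a quiver with potential $(Q,W)$ at a vertex $i$, assuming that $Q$ has no loops and no $2$-cycles at $i$. Keller-Yang \cite{KY} proved that it preserves the derived category of the complete Ginzburg dg algebra \cite{Ginzburg}. There are versions of their theorem for non-complete algebras \cite{Keller11} and for ice quivers \cite{Wu}. Oppermann \cite{Oppermann} deduced it from a general rule for the silting mutation of Aihara-Iyama \cite{AI} and extended it to all Calabi-Yau dimensions. His rule allows $2$-cycles. It applies to a single vertex without loops.

Loops are hard to avoid, since mutation at a vertex on a $2$-cycle creates them. For one loop with a monomial potential, the expected mutation is Kutasov's duality \cite{Kutasov}. Lin \cite{Lin} has developed a mutation theory for quivers with loops of a controlled type. Iyama-Wemyss \cite{IW} obtain derived equivalences from mutations of modules over Gorenstein rings, where loops and sets of vertices are allowed. The problem of writing down the mutated potential for several vertices at once was posed and discussed in a talk by Demonet \cite{Demonet}; our rule in section~\ref{s:mutation} may overlap with formulas presented there.

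In characteristic $0$, there is also an indirect approach. Van den Bergh \cite{VdB} shows that, under mild assumptions, every complete $3$-Calabi-Yau dg algebra concentrated in degrees $\leq 0$ comes from some potential, cf.\ also \cite{KS}. We therefore claim no novelty for the mere existence of the potentials below in characteristic $0$. In positive characteristic, this approach is not available: Ladkani \cite{Ladkani14} has found complete $3$-Calabi-Yau dg algebras whose zeroth homology is not a Jacobian algebra.

\subsection{The model case and the main result}
Let $k$ be a field and $\Gamma$ the complete Ginzburg dg algebra of $(Q,W)$. Put $P_j=e_j\Gamma$. Let $\Gamma'$ be the Ginzburg algebra of the mutation at $i$. Theorem~3.2 of \cite{KY} provides a triangle equivalence $\cd(\Gamma')\to\cd(\Gamma)$ which takes $\Gamma'$ to the sum of the $P_j$, $j\neq i$, and of the cone over
\[
P_i\longrightarrow\bigoplus_{s(\alpha)=i}P_{t(\alpha)}.
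\]
Under any derived equivalence, the image $T$ of a Ginzburg algebra is a {\em basic silting object}: it generates the perfect derived category as a thick subcategory, we have $\Hom(T,\Sigma^pT)=0$ for $p>0$, and its indecomposable summands are pairwise non-isomorphic. Our main result, Theorem~\ref{T:main}, says that there is no other constraint.

\begin{theorem*}
Let $(Q,W)$ be any quiver with potential over any field and $T$ a basic silting object of $\per(\Gamma)$. There are an explicit quiver with potential $(Q',W')$, with Ginzburg algebra $\Gamma'$, and a triangle equivalence $\cd(\Gamma')\to\cd(\Gamma)$ taking $\Gamma'$ to $T$.
\end{theorem*}

The new potential is the supertrace
\[
W'=\str\Big(W(\xi)-\sum_{a\in Q_1}\xi_{a^*}[\xi_c,\xi_a]-\xi_t\,\xi_c^2\Big),
\]
where the $\xi$'s are finite matrices whose entries are affine linear in the arrows of $Q'$. They deform the differential and the $\Gamma$-action on the finite-dimensional dg modules dual to $T$.

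The idea of obtaining potentials from a Chern-Simons functional comes from physics, cf.\ \cite{Lazaroiu}, and is used in \cite{KS}. The bimodule which gives the equivalence is a universal non-commutative deformation in the spirit of \cite{ELO} and \cite{Segal}. The point of our proof is that the Ginzburg algebra of $W'$ maps to the base of this deformation by a linear substitution. This needs neither a Darboux lemma nor any denominators.

\subsection{Plan of the paper and further results}
Section~\ref{s:prelim} collects facts on complete dg path algebras, including a criterion for a bimodule to give a derived equivalence. In section~\ref{s:equivalence}, we construct $(Q',W')$ and prove the main theorem. In section~\ref{s:mutation}, we determine the sets of vertices at which one can mutate, and we turn the above formula into a combinatorial rule (Theorem~\ref{T:mutation}). For one vertex as in \cite{DWZ}, we recover their rule and the theorem of \cite{KY}. In section~\ref{s:converse}, we show that derived equivalence does not imply mutation equivalence (Theorem~\ref{T:converse}). A derived equivalence class can contain arbitrarily many non-degenerate Jacobi-finite quivers with potential whose quivers are pairwise not mutation equivalent. Moreover, even the mutations of section~\ref{s:mutation} do not generate all the equivalences of the main theorem.

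\section{Preliminaries}\label{s:prelim}

\subsection{Quivers with potential}
We use the conventions of \cite{KY}. Let $k$ be a field. Quivers are finite and may have loops and $2$-cycles. Paths compose like maps, so that $a=e_{t(a)}ae_{s(a)}$. We write $\m$ for the arrow ideal of a complete path algebra and $D$ for $\Hom_k(?,k)$. Commutators are graded and the Koszul sign rule is in force.

A {\em potential} $W$ on $Q$ is a possibly infinite linear combination of cycles of length $\geq2$, taken up to cyclic equivalence. It is {\em reduced} if all the cyclic derivatives $\del_aW$ lie in $\m^2$. The {\em Ginzburg algebra} $\Gamma$ is the complete graded path algebra on the arrows $a$ of $Q$, in degree $0$, the reversed arrows $a^*$, in degree $-1$, and loops $t_i$, $i\in Q_0$, in degree $-2$. With $t=\sum t_i$, its differential is given by
\[
da=0,\qquad da^*=\del_aW,\qquad dt=\sum_a[a,a^*].
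\]
We have $\sum_a[a,\del_aW]=0$. The {\em Jacobian algebra} is $J=H^0\Gamma$.

\subsection{Complete dg path algebras}\label{ss:complete}
A {\em complete dg path algebra} $A$ is the complete graded path algebra of a finite quiver with arrows in degrees $\leq0$, endowed with a continuous differential which vanishes on $R=\prod ke_i$ and preserves $\m$. We write $\cd(A)$ for the derived category of all right dg modules and $\cd(A\op)$ for that of left dg modules. The subcategories $\per(A)$ and $\cd_{fd}(A)$ consist of the perfect objects and of those whose homology has finite total dimension. Let $P_i=e_iA$ and let $S_i$ be its simple quotient.

Each finite-dimensional dg module is annihilated by a power of $\m$. We use the following facts from \cite[2.14, 2.17, 2.19, 5.2]{KY}. The $S_i$ are perfect and generate the triangulated category $\cd_{fd}(A)$. Each object of $\cd_{fd}(A)$ is isomorphic to a finite-dimensional dg module. The category $\per(A)$ is Krull-Schmidt. Finally, if $E$ is any dg algebra without homology in positive degrees, then $\cd(E)$ has a canonical $t$-structure whose heart is the category of $H^0E$-modules.

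Call a dg module {\em finitely free} if its underlying graded module is a finite sum of shifts of the $P_i$. Such a module is an iterated cone of shifts of the $P_i$, as one sees by ordering the generators by degree. So it is cofibrant and perfect. A dg module is {\em pseudocompact} if it is complete and separated for a topology defined by dg submodules of finite total codimension. Finitely free modules are pseudocompact. Any morphism from a finitely free module to a pseudocompact one is continuous, so its cone is pseudocompact.

\begin{lemma}\label{L:nakayama}
Let $M$ be a dg $A$-module which is perfect, or pseudocompact and bounded above. Suppose that $H^*(M\lten_AR)$ has finite dimension $r$. Then $M$ is perfect. If $r=0$, it is acyclic. If $r=1$, it is isomorphic in $\cd(A)$ to a shift of some $P_i$.
\end{lemma}

Notice that $r$ is also the total dimension of the spaces $\Hom(M,\Sigma^pS_i)$.

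\begin{proof}
The homology of a pseudocompact module is the inverse limit of the homologies of its finite-dimensional quotients, by the Mittag-Leffler lemma. A perfect object is a summand of a finitely free one. So in both cases, each $H^nM$ embeds into a product of finite-dimensional $H^0A$-modules.

Suppose that $M$ is not acyclic and let $n$ be maximal with $H^nM\neq0$. Then $H^nM$ has a non-zero finite-dimensional quotient. Hence $H^n(M\lten_AR)=H^nM/(H^nM)\m$ is non-zero, and $r>0$. Choose a cocycle in some $M^ne_i$ with non-zero image in this space. The cone over the corresponding morphism $\Sigma^{-n}P_i\to M$ satisfies the hypotheses with $r-1$ in place of $r$. The claims follow by induction.
\end{proof}

\begin{lemma}\label{L:linear}
\begin{itemize}
\item[a)] Let $A\to A'$ be a continuous morphism of complete dg path algebras which is the identity on $R$ and takes $\m$ to $\m'$. If it induces a quasi-isomorphism $\m/\m^2\to\m'/\m'^2$, it is a quasi-isomorphism.
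\item[b)] The Ginzburg algebra of any quiver with potential is quasi-isomorphic to that of a reduced one with the same vertices.
\end{itemize}
\end{lemma}

\begin{proof}
a) The complex $\m^r/\m^{r+1}$ is the $r$th tensor power of $\m/\m^2$ over $R$. So the maps $A/\m^r\to A'/\m'^r$ are quasi-isomorphisms, and we conclude by the Mittag-Leffler lemma.

b) Without loops, this is contained in \cite{DWZ} and \cite[2.10]{KY}. In general, the linear parts of the $\del_aW$ are given by a symmetric matrix. A linear change of arrows does not change $\Gamma$ up to isomorphism \cite[2.9]{KY}. So we may assume that the arrows form two families $x$ and $y$, and that this matrix is invertible on the first family and zero elsewhere. By successive approximation, the equations $\del_xW=0$ have a unique solution $x=x(y)$ of order $\geq2$. Put $W_{\mathrm{red}}=W(x(y),y)$. The chain rule gives $\del_yW_{\mathrm{red}}=(\del_yW)(x(y),y)$. Thus $W_{\mathrm{red}}$ is reduced, and the substitution $x\mapsto x(y)$, $x^*\mapsto0$ is a morphism of Ginzburg algebras. On $\m/\m^2$, it is surjective with acyclic kernel, so a) applies.
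\end{proof}

\subsection{Extensions of finite-dimensional dg modules}
Let $M$ and $N$ be finite-dimensional {\em left} dg modules over a complete dg path algebra $A$. For both of them, write $\rho_c$ for the differential and $\rho_x$ for the action of $x\in A$. Here $c$ is just a symbol.

Let $\ce_A(M,N)^n$ be the space of pairs $v=(v_c,\lambda)$, where $v_c:M\to N$ is $R$-linear of degree $n$ and $\lambda:A\to\cHom_k(M,N)$ is a derivation of degree $n-1$ vanishing on $R$. Such a derivation is freely determined by its values $v_g=\lambda(g):e_{s(g)}M\to e_{t(g)}N$ on the arrows $g$. Put
\begin{equation}\label{eq:delta}
(\delta v)_c=[\rho_c,v_c],\qquad
(\delta v)_g=[\rho_c,v_g]-(-1)^n\big([v_c,\rho_g]-\lambda(dg)\big).
\end{equation}
Let $\eps$ be a symbol of degree $1-n$. The equation $\delta v=0$ says that $M\oplus\eps N$ is a dg module for the differential $\rho_c+\eps v_c$ and the action $\rho_g+\eps v_g$. We denote this extension of $M$ by $\Sigma^{n-1}N$ by $E_v$.

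\begin{lemma}\label{L:ext}
We have $\delta^2=0$. The map taking a cocycle $v$ to the connecting morphism of $E_v$ induces an isomorphism from $H^n\ce_A(M,N)$ to $\Hom_{\cd(A\op)}(M,\Sigma^nN)$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $A\ten_RM\to M$ and $G$ the span of the arrows. The map
\[
A\ten_RG\ten_RM\to K,\qquad x\ten g\ten m\mapsto x\ten gm-xg\ten m,
\]
is an isomorphism of graded modules. This is clear if $\m M=0$, and follows in general by filtering $M$ by the $\m^rM$. So the cone $\bp M=\Sigma K\oplus(A\ten_RM)$ is a finitely free resolution of $M$. With $\psi\in\cHom_A(\bp M,N)$ associate
\[
v_c(m)=\psi(1\ten m),\qquad \lambda(x)(m)=\psi\big(\Sigma(1\ten xm-x\ten m)\big).
\]
This identifies $\cHom_A(\bp M,N)$ with $\ce_A(M,N)$, and the differential $\psi\mapsto d\psi-(-1)^n\psi d$ with \eqref{eq:delta}. For a cocycle $v$, lift $\bp M\to M$ to the map of graded modules $\sigma:\bp M\to E_v$ which vanishes on $\Sigma K$ and takes $1\ten m$ to $m$. The connecting morphism is represented by $d\sigma-\sigma d$, which equals $\eps\psi$.
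\end{proof}

\subsection{A criterion for derived equivalence}\label{ss:criterion}
Let $A$ and $B$ be complete dg path algebras and $Z$ a dg $A$-$B$-bimodule which is finitely free over $B$. Put $Y=\cHom_B(Z,B)$. We have adjoint pairs
\[
(L,F)=(?\lten_AZ,\ ?\ten_BY),\qquad (L',F')=(Y\lten_A\,?,\ Z\ten_B\,?)
\]
between the derived categories of right and of left modules respectively. For both pairs, the unit and the counit are induced by the action $\eta:A\to Z\ten_BY$ and the evaluation $\pi:Y\lten_AZ\to B$. Moreover, we have $FD\cong DF'$.

\begin{proposition}\label{P:criterion}
If $F'$ induces an equivalence $\cd_{fd}(B\op)\to\cd_{fd}(A\op)$, then $F:\cd(B)\to\cd(A)$ is an equivalence.
\end{proposition}

\begin{proof}
By duality, $F$ induces an equivalence $\cd_{fd}(B)\to\cd_{fd}(A)$. Let $M$ be in $\cd_{fd}(B)$. The counit $LFM\to M$ is a morphism of perfect objects, because $FM$ is perfect and $L$ preserves perfect objects. By full faithfulness, it induces bijections under all the functors $\Hom(?,\Sigma^pS_i)$. By Lemma~\ref{L:nakayama}, it is invertible. So $L$ takes $\cd_{fd}(A)$ to $\cd_{fd}(B)$, and the unit and the counit are invertible on these subcategories. The same argument applies to $(L',F')$.

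Write $R_A$ and $R_B$ for the two semisimple quotients. The left $A$-module $Z\ten_BY$ is bounded above, and pseudocompact for the filtration by the $Z\ten_B\m_B^rY$. The morphism $R_A\lten_A\eta$ is the unit of $(L,F)$ at $R_A$, so it is invertible. By Lemma~\ref{L:nakayama} applied to its cone, $\eta$ is a quasi-isomorphism.

Similarly, the right $A$-module $Y$ is pseudocompact and bounded above, and $Y\lten_AR_A=L'R_A$ has finite-dimensional homology. So $Y$ is perfect over $A$, and $\pi$ is a morphism of perfect right $B$-modules. Now $\pi\lten_BR_B$ is the counit of $(L',F')$ at $R_B$. Hence $\pi$ is a quasi-isomorphism as well.
\end{proof}

\section{The derived equivalence}\label{s:equivalence}

\subsection{The quiver with potential of a simple collection}\label{ss:construction}
Let $(Q,W)$ be a quiver with potential and $\Gamma$ its Ginzburg algebra. A {\em simple collection} is a finite family $X_j$, $j\in Q_0'$, of finite-dimensional left dg $\Gamma$-modules such that in $\cd(\Gamma\op)$, for all $p\leq0$, we have
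\[
\Hom(X_l,\Sigma^pX_j)=\begin{cases}k&\text{if $p=0$ and $j=l$,}\\0&\text{otherwise.}\end{cases}
\]
It is {\em simple-minded} if moreover it generates the triangulated category $\cd_{fd}(\Gamma\op)$.

Fix a simple collection. Put $X=\bigoplus X_j$ and $\ce=\ce_\Gamma(X,X)$. This complex is the sum of the $\ce_{jl}=\ce_\Gamma(X_l,X_j)$. An element $v\in\ce^n$ is a family of linear endomorphisms
\[
v_c,\quad v_a,\quad v_{a^*},\quad v_t=\sum_iv_{t_i}\qquad(a\in Q_1)
\]
of $X$, of degrees $n$, $n-1$, $n-2$, $n-3$. The maps $v_c$ and $v_t$ are $R$-linear, $v_a$ goes from $e_{s(a)}X$ to $e_{t(a)}X$, and $v_{a^*}$ goes the other way. The structure maps of $X$ form an element $\rho$ of $\ce^1$. Let $1_j\in\ce^0$ be the element whose only non-zero component is $(1_j)_c=\mathrm{id}_{X_j}$.

Let $\Lambda$ be a complete graded path algebra with vertex set $Q'_0$, or a quotient of one by a closed ideal. We write $uf$ for $u\ten f$ and put
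\[
\cm(\Lambda)=\bigoplus_{j,l}e_j\Lambda e_l\ten\cHom_k(X_l,X_j),\qquad
\ce(\Lambda)=\bigoplus_{j,l}e_j\Lambda e_l\ten\ce_{jl}.
\]
An element of $\ce(\Lambda)$ is thus a family of elements of the graded algebra $\cm(\Lambda)$. We view $\rho$ as an element of $\ce(\Lambda)^1$ by giving its $j$th block the coefficient $e_j$. Products are computed in $\Lambda\ten\cHom_k(X,X)$. The supertrace $\str(f)$ is $\sum(-1)^n\tr(f|X^n)$ if $f$ has degree $0$, and it vanishes in the other degrees. We put $\str(uf)=u\str(f)$. Then
\begin{equation}\label{eq:str}
\str[uf,u'f']=(-1)^{|f||u'|}\,[u,u']\,\str(ff').
\end{equation}
For $\xi\in\ce(\Lambda)^1$ congruent to $\rho$ modulo $\m$, define
\begin{equation}\label{eq:CS}
\bW(\xi)=\str\Big(W(\xi)-\sum_a\xi_{a^*}[\xi_c,\xi_a]-\xi_t\,\xi_c^2\Big).
\end{equation}
Here $W(\xi)$ is obtained by substituting $\xi_a$ for $a$. It converges because all sufficiently long paths act by zero on $X$.

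Now choose a complement $V_{jl}$ of $\delta\ce^0_{jl}$ in $\ce^1_{jl}$ and put $V=\bigoplus V_{jl}$. Let $Q'$ be the quiver with vertex set $Q'_0$ which has an arrow $y:l\to j$ for each vector $v_y$ of a chosen basis of $V_{jl}$. With $\Lambda=\widehat{kQ'}$, put
\[
\xi^0=\rho+\sum_{y\in Q_1'}y\,v_y,\qquad W'=\bW(\xi^0).
\]
We check in Lemma~\ref{L:variation} that $W'$ is a potential. Let $\Gamma'$ be its Ginzburg algebra, and let $P'_j$ and $S'_j$ be the corresponding projective and simple modules.

\subsection{The main theorem}
With these notations, the result reads as follows.

\begin{theorem}\label{T:main}
\begin{itemize}
\item[a)] There is a dg $\Gamma'$-$\Gamma$-bimodule $Y$ such that the functor
\[
F=\ ?\lten_{\Gamma'}Y:\cd(\Gamma')\longrightarrow\cd(\Gamma)
\]
takes $S'_j$ to $DX_j$ and is fully faithful on $\cd_{fd}(\Gamma')$.
\item[b)] If the collection is simple-minded, then $F$ is an equivalence. It induces equivalences $\per(\Gamma')\to\per(\Gamma)$ and $\cd_{fd}(\Gamma')\to\cd_{fd}(\Gamma)$.
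\item[c)] Let $T$ be a basic silting object of $\per(\Gamma)$, with indecomposable summands $T_j$. There is a simple-minded collection such that $\Hom(T_j,\Sigma^pDX_l)$ is $k$ for $p=0$, $j=l$, and zero otherwise. For this collection, we have $FP'_j\cong T_j$. In particular, the dg algebra $\RHom(T,T)$ is quasi-isomorphic to $\Gamma'$.
\end{itemize}
\end{theorem}

By Lemma~\ref{L:linear}, we may replace $(Q',W')$ with a reduced quiver with potential in these statements. By c), the dg algebra $\Gamma'$ depends only on $T$ up to quasi-isomorphism. We do not study the finer question of how the right-equivalence class of the reduced potential depends on the choices.

The proof takes up the rest of this section. We compute the first variation of $\bW$, construct a dg algebra $U$ and a $\Gamma$-$U$-bimodule, and show that $U$ is quasi-isomorphic to $\Gamma'$.

\subsection{The first variation}
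For $\xi$ as in \eqref{eq:CS}, define $\Phi(\xi)\in\ce(\Lambda)^2$ by
\begin{align*}
\Phi(\xi)_c&=\xi_c^2, &\Phi(\xi)_{a^*}&=[\xi_c,\xi_{a^*}]-(\del_aW)(\xi),\\
\Phi(\xi)_a&=[\xi_c,\xi_a], &\Phi(\xi)_t&=[\xi_c,\xi_t]-\sum_a[\xi_a,\xi_{a^*}].
\end{align*}
Since $X$ is a dg module, we have $\Phi(\rho)=0$. Comparing with \eqref{eq:delta}, we find
\begin{equation}\label{eq:linearization}
\Phi(\rho+uv)=(-1)^{|u|}\,u\,\delta v+(\text{terms of order $\geq2$ in $u$})
\end{equation}
whenever $|u|+|v|=1$. For $\theta$ and $\zeta$ in $\Lambda\ten\ce$, put
\[
\langle\theta,\zeta\rangle=\str\Big(\theta_c\zeta_t+\theta_t\zeta_c+\sum_a(\theta_a\zeta_{a^*}+\theta_{a^*}\zeta_a)\Big).
\]
For $v\in\ce^m$ and $w\in\ce^{3-m}$, let $(v,w)$ be $\langle v,w\rangle$ if $m$ is odd and $\langle w,v\rangle$ if $m$ is even. This form is symmetric, and it puts $\ce^m_{jl}$ and $\ce^{3-m}_{lj}$ in perfect duality.

\begin{lemma}\label{L:variation}
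\begin{itemize}
\item[a)] For $\theta\in\ce(\Lambda)^1$ with coefficients in $\m$, the part of $\bW(\xi+\theta)$ which is linear in $\theta$ equals $-\langle\theta,\Phi(\xi)\rangle$, modulo the closed span of the commutators in $\Lambda$.
\item[b)] $W'$ is a potential, and $\del_yW'=-\langle v_y,\Phi(\xi^0)\rangle$ for each arrow $y$ of $Q'$.
\item[c)] For $v\in\ce^m$ and $w\in\ce^{2-m}$, we have $(v,\delta w)=(-1)^{m-1}(\delta v,w)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) By \eqref{eq:str}, we may permute factors cyclically under the supertrace. The odd components are those indexed by $c$ and the $a^*$. Moving $\theta$ to the front, we see that the three summands of \eqref{eq:CS} contribute the supertraces of
\begin{gather*}
\sum_a\theta_a\,(\del_aW)(\xi),\\
-\sum_a\big(\theta_{a^*}[\xi_c,\xi_a]+\theta_a[\xi_c,\xi_{a^*}]-\theta_c[\xi_a,\xi_{a^*}]\big),\\
-\theta_t\,\xi_c^2-\theta_c[\xi_c,\xi_t].
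\end{gather*}
These add up to $-\langle\theta,\Phi(\xi)\rangle$.

b) Adjoin an arrow $z$ parallel to $y$ and substitute $y+z$ for $y$ in $W'$. The part linear in $z$ is cyclically equivalent to $z\,\del_yW'$, and this property characterizes $\del_yW'$. So the formula follows from a) with $\theta=zv_y$. By construction, $W'$ is a combination of closed paths. It has no linear term since $\Phi(\rho)=0$. Its constant term is $\str W(\rho)$, which vanishes since $W(\rho)$ is nilpotent.

c) Part a) uses no hypothesis on the family, so we may apply it to the family with the single member $X$. Let $\Lambda$ be the graded commutative algebra generated by two elements $\eps$ and $\eps'$ of square zero and of degrees $1-m$ and $m-1$. Expand $\bW(\rho+\eps v+\eps'w)$ in the two possible orders, using a) and \eqref{eq:linearization}. Comparing the terms in $\eps\eps'$ gives
\[
\langle\eps v,\eps'\delta w\rangle=\langle\eps'w,\eps\,\delta v\rangle.
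\]
Now for $w'\in\ce^{3-m}$, we have $\langle\eps v,\eps'w'\rangle=\eps\eps'(v,w')$. This is clear if $m$ is odd. If $m$ is even, moving $\eps'$ past the odd components $v_a$ and $v_t$ produces the same signs as exchanging $v$ and $w'$ under the supertrace. Hence $\eps\eps'(v,\delta w)=\eps'\eps\,(w,\delta v)$.
\end{proof}

\subsection{A dg bimodule}\label{ss:bimodule}
Consider the subcomplex
\[
\cf=\Big(\bigoplus_jk1_j\Big)\oplus V\oplus\ce^2\oplus\ce^3\oplus\cdots
\]
of $\ce$. By Lemma~\ref{L:ext} and the definition of a simple collection, $\ce$ has no homology in negative degrees and the $1_j$ form a basis of $H^0\ce$. By the choice of $V$, it follows that {\em the inclusion $\cf\subset\ce$ is a quasi-isomorphism}.

Extend the $v_y$ to a basis $(v_u)$ of $\cf^{\geq1}$ formed by vectors of the spaces $\ce^n_{jl}$. Let $U$ be the complete graded path algebra with an arrow $u:l\to j$ of degree $1-n$ for each basis vector $v_u\in\ce^n_{jl}$. Its component of degree $0$ is $\widehat{kQ'}$. Put
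\[
\xi=\rho+\sum_uu\,v_u\ \in\ce(U)^1.
\]
Since $U$ lies in degrees $\leq0$, the element $\Phi(\xi)$ belongs to $\m\ten\ce^{\geq2}$. So there is a unique continuous derivation $d$ of degree $1$ of $U$, vanishing on the $e_j$, such that
\begin{equation}\label{eq:MC}
d\xi+\Phi(\xi)=0,\qquad\text{where }d\xi=\sum_u(du)\,v_u.
\end{equation}
In terms of the derivation $\nabla=d+[\xi_c,?]$ of $\cm(U)$, this equation reads
\begin{equation}\label{eq:nabla}
d\xi_c=-\xi_c^2,\quad\nabla\xi_a=0,\quad\nabla\xi_{a^*}=(\del_aW)(\xi),\quad\nabla\xi_t=\sum_a[\xi_a,\xi_{a^*}].
\end{equation}
The first identity gives $d^2\xi_c=0$ and $\nabla^2=d^2$. The others then give $d^2\xi_a=0$, $d^2\xi_{a^*}=0$ and $d^2\xi_t=\sum_a[\xi_a,(\del_aW)(\xi)]=0$. Thus $d^2=0$, and $U$ is a complete dg path algebra. By \eqref{eq:linearization}, the linear part $d_1$ of $d$ satisfies
\begin{equation}\label{eq:d1}
\sum_u(d_1u)\,v_u=-\sum_u(-1)^{|u|}u\,\delta v_u.
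\end{equation}
So up to a shift and signs, the complex $\m/\m^2$ of $U$ is the dual of $\cf^{\geq1}$, the arrows forming the basis dual to $(v_u)$.

Let $Z=\bigoplus_jX_j\ten e_jU$. The endomorphism algebra of this graded right $U$-module is $\cm(U)$. Give $Z$ the differential $1\ten d+\xi_c$, and let $a$, $a^*$ and $t$ act by $\xi_a$, $\xi_{a^*}$ and $\xi_t$. This action extends continuously to $\Gamma$. By \eqref{eq:nabla}, we obtain a dg $\Gamma$-$U$-bimodule which is finitely free over $U$.

\begin{proposition}\label{P:ff}
The functor $Z\ten_U\,?:\cd_{fd}(U\op)\to\cd_{fd}(\Gamma\op)$ takes the simple module $L_j$ at $j$ to $X_j$ and is fully faithful.
\end{proposition}

\begin{proof}
The first claim holds since $\xi$ is congruent to $\rho$ modulo $\m$. Define a map $\iota:\ce_U(L_l,L_j)\to\cf_{jl}$ by sending the identity of $L_j$ to $1_j$, and a derivation $\lambda$ to $\sum_u\lambda(u)v_u$, where we view the $\lambda(u)$ as scalars. By \eqref{eq:delta} and \eqref{eq:d1}, it is an isomorphism of complexes.

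Let $\lambda$ be a cocycle of degree $n\geq1$. An arrow $u$ acts on $E_\lambda=L_l\oplus\eps L_j$ by $\eps\lambda(u)$. So $Z\ten_UE_\lambda$ is $X_l\oplus\eps X_j$ with the structure maps $\rho+\eps\,\iota(\lambda)$. In other words, it is $E_{\iota(\lambda)}$. By Lemma~\ref{L:ext}, the map
\[
\Hom(L_l,\Sigma^nL_j)\to\Hom(X_l,\Sigma^nX_j)
\]
given by the functor identifies with $H^n\cf_{jl}\to H^n\ce_{jl}$. This also holds for $n\leq0$, where the only morphisms on the left are multiples of identities. So all these maps are bijective. The claim follows since the $L_j$ generate $\cd_{fd}(U\op)$.
\end{proof}

\subsection{Comparison with the Ginzburg algebra}
Let $y$, $y^*$ and $t'_j$ be the arrows of $\Gamma'$. Define a continuous morphism of graded algebras $\varphi:\Gamma'\to U$, fixing the $e_j$, by
\[
\varphi(y)=y,\qquad\varphi(y^*)=\sum_{|u|=-1}(v_y,v_u)\,u,\qquad\varphi(t'_j)=\sum_{|u|=-2}(1_j,v_u)\,u.
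\]

\begin{proposition}\label{P:qis}
The map $\varphi$ is a quasi-isomorphism of dg algebras.
\end{proposition}

\begin{proof}
Let us check that $\varphi$ commutes with the differentials. This is clear on the arrows $y$. By \eqref{eq:MC}, we have
\[
d\varphi(y^*)=\langle v_y,d\xi\rangle=-\langle v_y,\Phi(\xi)\rangle.
\]
This element has degree $0$, so it involves no arrows of negative degree. We may therefore replace $\xi$ with $\xi^0$, and we get $\del_yW'$ by Lemma~\ref{L:variation}~b).

Next, for $t'=\sum t'_j$, we have $\varphi(t')=\str\xi_t$. So \eqref{eq:MC} gives
\[
d\varphi(t')=\str\Big(\sum_a[\xi_a,\xi_{a^*}]-[\xi_c,\xi_t]\Big).
\]
Expand this using \eqref{eq:str}. The terms involving $\rho$ vanish, because $e_j$ commutes with $e_jUe_j$. Since the total degree is $-1$, each remaining term involves an arrow $y$ of degree $0$ and an arrow $u$ of degree $-1$. Fix such a pair and put $v=v_y\in\ce^1$ and $w=v_u\in\ce^2$. The odd components are $v_c$, $v_{a^*}$, $w_a$ and $w_t$. The contributions of the pair are
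\begin{align*}
\str[yv_a,uw_{a^*}]&=[y,u]\str(v_aw_{a^*}), & -\str[yv_c,uw_t]&=[y,u]\str(v_cw_t),\\
\str[uw_a,yv_{a^*}]&=[y,u]\str(v_{a^*}w_a), & -\str[uw_c,yv_t]&=[y,u]\str(v_tw_c).
\end{align*}
They add up to $(v_y,v_u)[y,u]$. Hence $d\varphi(t')=\sum_y[y,\varphi(y^*)]$, as required.

Now consider the orthogonal of $\cf$ in $\ce$ for the form $(\,,\,)$. It is
\[
\cf^\perp=V^\perp\oplus\Big(\bigoplus_jk1_j\Big)^\perp\oplus\ce^4\oplus\ce^5\oplus\cdots,
\]
where the first two summands lie in $\ce^2$ and $\ce^3$. In particular, it is contained in $\cf^{\geq1}$. By Lemma~\ref{L:variation}~c), it is a subcomplex, and it is dual to $\ce/\cf$ up to a shift and signs. So it is acyclic.

View the span of the arrows of $U$ as the dual of $\cf^{\geq1}$. The images under $\varphi$ of the arrows of $\Gamma'$ are then the coordinate functions on $V$, the forms $(v_y,?)$ on $\ce^2$ and the forms $(1_j,?)$ on $\ce^3$. They form a basis of the annihilator of $\cf^\perp$. Thus the map induced by $\varphi$ on $\m/\m^2$ is injective and its cokernel, being dual to $\cf^\perp$, is acyclic. We conclude by Lemma~\ref{L:linear}~a).
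\end{proof}

\subsection{Proof of the main theorem}
a) Let $Y=\cHom_U(Z,U)$, with $\Gamma'$ acting through $\varphi$. By Proposition~\ref{P:qis}, the functor $?\lten_{\Gamma'}U$ is an equivalence which preserves the simple modules. So the claim follows from Proposition~\ref{P:ff} and the isomorphism $FD\cong DF'$ of section~\ref{ss:criterion}.

b) If the collection is simple-minded, the functor of Proposition~\ref{P:ff} is an equivalence, and Proposition~\ref{P:criterion} applies. Any equivalence preserves the compact objects, which are the perfect ones. It also preserves $\cd_{fd}$, which consists of the objects $M$ such that $\bigoplus_p\Hom(P,\Sigma^pM)$ is finite-dimensional for each perfect $P$.

c) We use the usual passage from silting objects to simple-minded collections, cf.\ \cite{KoY}. Put $E=\RHom(T,T)$. The functor $\RHom(T,?)$ is an equivalence $\cd(\Gamma)\to\cd(E)$ by \cite{Keller94}, and $E$ has no homology in positive degrees. So $\cd_{fd}(\Gamma)$ has a bounded $t$-structure whose heart is the category of finite-dimensional $\End(T)$-modules.

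The ring $\End(T_j)$ is local. Let $\Delta_j$ be its residue division algebra. It is finite-dimensional, because $\End(T_j)$ acts on the non-zero finite-dimensional space $H^*(T_j\lten_\Gamma R)$. Since $T$ is basic, the $\Delta_j$ are the simple $\End(T)$-modules. Let $N_j$ be a finite-dimensional dg $\Gamma$-module corresponding to $\Delta_j$. The $N_j$ are the simple objects of the heart. So they generate $\cd_{fd}(\Gamma)$, and their classes form a basis of its Grothendieck group.

Each space $H^p(N_j)e_i$ is a vector space over $\End(N_j)=\Delta_j$. Hence the class
\[
[N_j]=\sum_{p,i}(-1)^p\dim_k\big(H^p(N_j)e_i\big)\,[S_i]
\]
is divisible by $\dim_k\Delta_j$. As it belongs to a basis, we get $\Delta_j=k$. Thus the $X_j=DN_j$ form a simple-minded collection with the required property. For the associated equivalence, $\Hom(F^{-1}T_j,\Sigma^pS'_l)$ is $k$ for $p=0$, $j=l$, and zero otherwise. By Lemma~\ref{L:nakayama}, we have $F^{-1}T_j\cong P'_j$. The last assertion follows because $F$ is given by a bimodule.\qed

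\section{Mutation at an arbitrary set of vertices}\label{s:mutation}

\subsection{The rule}
Let $(Q,W)$ be any quiver with potential and $I$ any subset of $Q_0$. Put $f=\sum_{j\notin I}e_j$. For $j\notin I$, let $M_j$ be the quotient of the right module $e_jJ$ by the closed submodule generated by $e_j\m f$. It is topologically spanned by the paths which end in $j$ and have all their other vertices in $I$, and we have $M_jf=ke_j$.

We call $I$ {\em mutable} if all the $M_j$ are finite-dimensional. This holds if the restriction of $(Q,W)$ to $I$ has a finite-dimensional Jacobian algebra, since $M_j\m$ is a finitely generated module over that algebra. In particular, if $J$ is finite-dimensional, then every set is mutable.

Suppose that $I$ is mutable and put $M=\bigoplus M_j$. We make two choices. First, choose a set $\cp$ of paths whose classes form a basis of $M$, such that $pa\in\cp$ implies $p\in\cp$ for each arrow $a$. One finds such a set by choosing bases of the $M\m^r/M\m^{r+1}$ inductively; similar tree bases are used in \cite{Reineke}. For $p\in\cp$, write $pa=\sum_{q\in\cp}\rho^a_{pq}\,q$ in $M$.

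Second, write $\del_aW=\sum_{b\in Q_1}W_{ab}\,b$ and consider the linear map
\[
h:\bigoplus_{t(a)\in I}Me_{s(a)}\longrightarrow\bigoplus_{s(b)\in I}Me_{t(b)},\qquad(m_a)_a\mapsto\Big(\sum_am_aW_{ab}\Big)_b.
\]
Its source has a basis formed by the pairs $(p,a)$ with $p\in\cp$, $s(p)=s(a)$ and $t(a)\in I$. Choose a set $\ck$ of such pairs so that $h$ takes the remaining ones to a basis of its image.

We define $\tilde\mu_I(Q,W)=(Q',W')$. The quiver $Q'$ has the same vertices as $Q$ and the following arrows:
\begin{itemize}
\item[(1)] a copy $\bar a$ of each arrow $a$ with both ends in $I$;
\item[(2)] an arrow $p^\star:t(p)\to s(p)$ for each non-lazy path $p\in\cp$;
\item[(3)] an arrow $(p,a)^\star:t(a)\to t(p)$ for each $(p,a)\in\ck$;
\item[(4)] an arrow $[pa|q]:t(q)\to t(p)$ for all $p,q\in\cp$ and each arrow $a:s(q)\to s(p)$ such that $pa\notin\cp$.
\end{itemize}
Symbols of these forms which are not arrows are read as zero. For each arrow $a$, let $A_a$ be the matrix with entries $\rho^a_{pq}\,e_{t(p)}+[pa|q]$, where $s(p)=t(a)$ and $s(q)=s(a)$. If $t(a)\in I$, let $B_a$ be the column with entries $(p,a)^\star$, where $s(p)=s(a)$. For each vertex $i$, let $C_i$ be the row with entries $p^\star$, where $s(p)=i$. The new potential is
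\begin{equation}\label{eq:rule}
W'=\tr W(A)-W(\bar a)+\sum_{t(a)\in I}\tr\big(B_a\,(C_{t(a)}A_a-\bar a\,C_{s(a)})\big).
\end{equation}
Let $\Gamma'$ be its Ginzburg algebra.

\begin{theorem}\label{T:mutation}
\begin{itemize}
\item[a)] If $I$ is mutable, there is a triangle equivalence $\cd(\Gamma')\to\cd(\Gamma)$ which takes $P'_j$ to $P_j$ for $j\notin I$ and, for $i\in I$, takes $P'_i$ to the cone $T_i$ over the morphism
\[
P_i\longrightarrow\bigoplus_{p\in\cp,\ s(p)=i}P_{t(p)}
\]
given by left multiplication with the paths $p$. It preserves the perfect and the finite-dimensional derived categories.
\item[b)] Conversely, suppose that there are morphisms $P_i\to N_i$, $i\in I$, with $N_i\in\add(f\Gamma)$, whose cones form a silting object together with $f\Gamma$. Then $I$ is mutable.
\item[c)] Suppose that $I=\{i\}$, that there is no loop at $i$, and that no $2$-cycle through $i$ occurs in $W$. Then $I$ is mutable and \eqref{eq:rule} is Derksen-Weyman-Zelevinsky's formula
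\[
W'=[W]+\sum_{s(\alpha)=i=t(\beta)}[\alpha\beta]\beta^\star\alpha^\star.
\]
\end{itemize}
\end{theorem}

\begin{proof}
a) {\em Step 1: the $M_j$, $j\notin I$, and the $\Sigma S_i$, $i\in I$, are the duals of a simple-minded collection.} They generate $\cd_{fd}(\Gamma)$, because $M_j\m$ is supported on $I$. A morphism $M_j\to M_l$ is determined by the image of $e_j$ in $M_le_j$. So it is scalar if $j=l$ and zero otherwise. Similarly, $\Hom(M_j,S_i)$ vanishes.

The only other condition which does not hold for degree reasons is $\Ext^1(M_j,S_i)=0$. Let $E$ be an extension of $M_j$ by $S_i$. The projection $Ef\to M_jf$ is bijective. So the lift of $e_j$ to $Ef$ is annihilated by $e_j\m f$, and it defines a splitting.

{\em Step 2: the quiver.} We apply section~\ref{ss:construction} to $X=X^0\oplus X^1$. Here $X^0=DM$ has the basis dual to $\cp$, on which $a$ acts by the matrix $(\rho^a_{pq})$, and $X^1$ is the sum of the simples at the vertices of $I$. The maps $\rho_c$, $\rho_{a^*}$ and $\rho_t$ vanish. The space $\ce^1$ is the sum of four subspaces, formed by the components
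\begin{align*}
(1)&\quad v_a:X^1\to X^1,&(2)&\quad v_c:X^0\to X^1,\\
(3)&\quad v_{a^*}:X^1\to X^0,&(4)&\quad v_a:X^0\to X^0.
\end{align*}
The space $\ce^0$ is the sum of $\End_R(X^0)$, of $\End_R(X^1)$ and of the space of families $v_b:X^1\to X^0$. By \eqref{eq:delta}, the differential $\delta$ vanishes on $\End_R(X^1)$. It takes a family $(v_b)$ to the element of (3) with components $\sum_bW_{ab}v_b$. This map is the transpose of $h$. So the coordinate vectors indexed by $\ck$ span a complement of its image in (3).

Finally, $\delta$ takes $g\in\End_R(X^0)$ to the element of (4) with components $\rho_ag-g\rho_a$. Let $g_p$ be the row of $g$ indexed by $p$. If $pa\in\cp$, then row $p$ of $\rho_ag-g\rho_a$ is $g_{pa}-g_p\rho_a$. By induction on the length of paths, these rows can be prescribed arbitrarily, and they determine $g$ once the rows $g_{e_j}$ are given. Each row $g_{e_j}$ has a single entry, so the remaining freedom consists in adding a linear combination of the cocycles $1_j$. Hence the coordinate vectors in the rows $p$ of the $v_a$ with $pa\notin\cp$ span a complement of the image of $\delta$ in (4).

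We have thus found a space $V$ with a basis indexed by the arrows (1)--(4) of $Q'$.

{\em Step 3: the potential.} Change the sign of the basis vectors of type (3). Then $\xi^0_a$ is $A_a$ on $X^0$ and $\bar a$ on $X^1$. Moreover, $\xi^0_c$ is given by the $C_i$, $i\in I$, and we have $\xi^0_{a^*}=-B_a$ and $\xi^0_t=0$. So \eqref{eq:CS} becomes \eqref{eq:rule}.

{\em Step 4: the projectives.} Theorem~\ref{T:main} gives an equivalence $F$ with $FS'_j\cong M_j$ and $FS'_i\cong\Sigma S_i$. If we apply $\Hom(?,M_l)$ to the morphism defining $T_i$, we obtain a bijection, because $\cp$ is a basis of $M$. So $\RHom(T_i,M_l)=0$. For $i'\in I$, the complex $\RHom(T_i,\Sigma S_{i'})$ is $k$ if $i'=i$ and zero otherwise. Likewise, $\RHom(P_j,?)$ takes $M_j$ to $k$ and annihilates the other members of the collection. By Lemma~\ref{L:nakayama}, we get $F^{-1}T_i\cong P'_i$ and $F^{-1}P_j\cong P'_j$.

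b) There are no non-zero morphisms from the cones to $\Sigma f\Gamma$. So the map $\Hom(N_i,f\Gamma)\to\Hom(P_i,f\Gamma)=fJe_i$ is surjective, and $fJe_i$ is a finitely generated left $fJf$-module. Its quotient $Me_i$ is annihilated by $f\m f$, hence finite-dimensional.

c) Here $\cp$ consists of the $e_j$, $j\neq i$, and of the arrows $\alpha$ starting at $i$. The map $h$ vanishes, so $\ck$ consists of the pairs $(e_{s(\beta)},\beta)$, where $\beta$ ends at $i$. We write $\beta^\star$ for the corresponding arrows. The arrows of type (4) are the $[\alpha\beta]=[\alpha\beta|e_{s(\beta)}]$ and copies of the arrows not incident with $i$. We have $A_\alpha A_\beta=[\alpha\beta]$. So $\tr W(A)$ is the potential $[W]$ obtained by replacing each passage $\alpha\beta$ through $i$ with $[\alpha\beta]$. Finally, we have $B_\beta C_iA_\beta=\sum_\alpha\beta^\star\alpha^\star[\alpha\beta]$.
\end{proof}

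\subsection{An example with a loop}
Let $Q$ have arrows $\beta:1\to2$, $\alpha:2\to3$ and a loop $x$ at $2$. Take $W=x^3$ and $I=\{2\}$. In characteristic $3$, the paths $\alpha x^r$ are linearly independent in $M_3$, so there is no mutation. In the other characteristics, we can take
\[
\cp=\{e_1,e_3,\alpha,\alpha x\},\qquad\ck=\{(e_1,\beta),(\alpha x,x)\}.
\]
Call the two arrows of type (3) $\beta^\star$ and $b$. With shorter names for the other new arrows, we have
\[
A_x=\begin{pmatrix}0&e_3\\m_0&m_1\end{pmatrix},\qquad A_\beta=\begin{pmatrix}n_0\\n_1\end{pmatrix},\qquad C_2=\begin{pmatrix}r_0&r_1\end{pmatrix},
\]
and \eqref{eq:rule} gives
\[
W'=3m_0m_1+m_1^3-\bar x^3+b\,(r_0+r_1m_1-\bar xr_1)+\beta^\star(r_0n_0+r_1n_1).
\]
The reduction of Lemma~\ref{L:linear} eliminates $m_0$, $m_1$, $b$ and $r_0$, with $m_1=0$ and $r_0=\bar xr_1$. It leaves $-\bar x^3+\beta^\star\bar xr_1n_0+\beta^\star r_1n_1$. This is Kutasov's dual superpotential \cite{Kutasov}, whose mesons $n_0$ and $n_1$ stand for $\alpha\beta$ and $\alpha x\beta$.

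\section{Derived equivalences which do not come from mutations}\label{s:converse}

\subsection{The statement}
A quiver with potential is {\em non-degenerate} if neither it nor any of its iterated mutations in the sense of \cite{DWZ} has loops or $2$-cycles. It is {\em Jacobi-finite} if $J$ is finite-dimensional. The {\em Markov quiver} is the oriented triangle with double arrows. It is known that its cluster category has cluster-tilting objects which cannot be reached by mutation \cite[Example~4.3]{Plamondon}, but the one found there still has the Markov quiver. We show that the mutation class of the quiver itself can change.

\begin{theorem}\label{T:converse}
\begin{itemize}
\item[a)] Let $k=\mathbb{C}$ and $n\geq3$. There are $n$ non-degenerate Jacobi-finite quivers with potential whose Ginzburg algebras are derived equivalent and whose quivers are pairwise not mutation equivalent, even up to isomorphism.
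\item[b)] Over any field, there is a reduced quiver with potential $(Q,W)$ with the following properties. No proper non-empty set of vertices is mutable, either for $(Q,W)$ or for its opposite. Its Ginzburg algebra is derived equivalent to that of a reduced quiver with potential whose quiver is not isomorphic to $Q$.
\end{itemize}
\end{theorem}

In b), the opposite quiver accounts for right mutations. The remaining sets $\emptyset$ and $Q_0$ only yield $(Q,\pm W)$.

\subsection{Chains of Markov quivers}
For a quiver without loops or $2$-cycles, let $b_{ij}$ be the number of arrows from $i$ to $j$ minus the number of arrows from $j$ to $i$. The following lemma is a variant of Warkentin's argument for forks \cite{Warkentin}.

\begin{lemma}\label{L:fork}
Let $Q$ be a quiver without loops or $2$-cycles such that $|b_{ij}|\geq2$ for all $i\neq j$, each oriented triangle is a Markov quiver, and each vertex $l$ lies on a path $i\to l\to j$ with $b_{ij}>0$. Then each non-empty sequence of quiver mutations without immediate repetitions strictly increases the number of arrows.
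\end{lemma}

\begin{proof}
Say that a quiver has property $(F_r)$ if
\begin{itemize}
\item[(i)] $|b_{ij}|\geq2$ for all $i\neq j$;
\item[(ii)] $b_{ji}\geq\max(b_{ir},b_{rj})$ for each path $i\to r\to j$;
\item[(iii)] each oriented triangle avoiding $r$ is a Markov quiver.
\end{itemize}
Let $Q^\circ$ be either $Q$ or a quiver with property $(F_r)$. Let $l$ be a vertex, different from $r$ in the second case. It suffices to show that $\mu_lQ^\circ$ has property $(F_l)$, that no multiplicity decreases, and that one of them increases if $Q^\circ=Q$.

Let $i\to l\to j$ be a path in $Q^\circ$ and put $m=\max(b_{il},b_{lj})$. Then $b_{ji}\leq m$. This is clear unless the three vertices form an oriented triangle containing $r$. In that case, by (ii), the largest multiplicity occurs on the side opposite to $r$, which is incident with $l$. So the new multiplicity $b'_{ij}=b_{il}b_{lj}-b_{ji}$ is at least $m$ and at least $|b_{ij}|$. It exceeds $b_{ij}$ if $b_{ij}>0$. This proves (i), (ii) and the claims about multiplicities.

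Let $P$ and $S$ be the sets of direct predecessors and direct successors of $l$ in $Q^\circ$. In $\mu_lQ^\circ$, all arrows between these sets go from $P$ to $S$. So an oriented triangle avoiding $l$ lies within $P$ or within $S$, and it is unchanged from $Q^\circ$. Suppose it has the form $i\to r\to j\to i$. By (ii), the quiver $Q^\circ$ contains $r\to l\to i$ or $j\to l\to r$. In both cases the triangle meets $P$ and $S$, a contradiction. So it avoids $r$ and is a Markov quiver.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:converse} a)]
Take copies $G_r$ of the Markov quiver, indexed by $r\in\mathbb{Z}/n$. For the unordered pairs $\{r,s\}$, choose pairwise distinct integers $m_{rs}\geq2$. Let $Q^{(r)}$ be obtained by ordering the copies as $G_r,G_{r+1},\dots,G_{r-1}$ and drawing $m_{ss'}$ arrows from each vertex of $G_s$ to each vertex of $G_{s'}$ whenever $G_s$ comes before $G_{s'}$.

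An isomorphism $Q^{(r)}\to Q^{(r')}$ permutes the $G_s$, which are the strongly connected components, and preserves the numbers $m_{ss'}$. Since $n\geq3$, it fixes each $G_s$, so $r=r'$. The $Q^{(r)}$ have the same number of arrows and satisfy the hypotheses of Lemma~\ref{L:fork}. Hence they are pairwise not mutation equivalent.

The potentials on $Q^{(r)}$ are the sums $\sum W_s$, where $W_s$ is a potential on $G_s$. Let $I$ be the vertex set of the last copy $G_{r-1}$. No arrow leaves $I$, so $M_j=S_j$ for $j\notin I$, and $h=0$. Thus $\tilde\mu_I$ reverses the arrows entering $I$ and changes the sign of $W_{r-1}$. The resulting quiver is $Q^{(r-1)}$. Applying Theorem~\ref{T:mutation} $n-1$ times, we obtain potentials $\sum\pm W_s$ on all the $Q^{(r)}$ whose Ginzburg algebras are derived equivalent. The signs do not depend on the $W_s$.

It remains to choose the $W_s$. By \cite[Corollary~7.4]{DWZ}, a potential on a quiver without loops or $2$-cycles is non-degenerate provided that countably many non-zero polynomials in its coefficients do not vanish. The Markov quiver admits a Jacobi-finite potential \cite[Example~8.2]{Labardini}, \cite{Ladkani12}. Let $N$ be the dimension of its Jacobian algebra. The condition $\dim J(G_s,W_s)/\m^{N+1}\leq N$ is a non-empty Zariski open condition on finitely many coefficients of $W_s$. It forces two consecutive powers of $\m$ to agree in $J(G_s,W_s)$, so that this algebra is finite-dimensional. Since $\mathbb{C}$ is uncountable, we can satisfy all these conditions simultaneously. The $n$ potentials are then non-degenerate. They are Jacobi-finite because a path passes from one copy to another at most $n-1$ times.
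\end{proof}

\subsection{A quiver with potential without mutations}
We prove part b) of Theorem~\ref{T:converse}. Let $Q$ have two vertices, arrows $a,b:1\to2$, arrows $z_1,z_2,w_1,w_2,w_3:2\to1$, loops $x_1,x_2,x_3$ at $1$ and loops $y_1,y_2$ at $2$. Put
\[
W=\sum_{r=1}^2z_r(ax_r+bx_{r+1})+\sum_{r=1}^2y_r(aw_r+bw_{r+1}).
\]
Let $I=\{i\}$ and let $j$ be the other vertex. Each monomial in the derivative with respect to a loop at $i$ passes through $j$. So $M_je_i$ is a module over the complete free algebra on the $\ell$ loops at $i$, presented by $g$ generators, the arrows $i\to j$, and by $e$ relations which are linear in the loops. The triple $(g,\ell,e)$ is $(2,3,2)$ for $i=1$ and $(5,2,2)$ for $i=2$. For the opposite quiver with potential, it is $(5,3,2)$ and $(2,2,3)$. In each case $e<g\ell$, so the radical of the module is free of positive rank. Hence none of these sets is mutable.

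Define left $J$-modules $N$ and $N'$ as follows. At the vertices $1$ and $2$, the module $N$ consists of the forms of degrees $0$ and $1$ in two variables $u$ and $v$, and $N'$ consists of the forms of degrees $1$ and $2$. The arrows $a$ and $b$ act by multiplication with $u$ and $v$, and all other arrows act by zero. These are two consecutive preprojective representations of the Kronecker quiver. So both have endomorphism algebra $k$, we have $\Hom(N',N)=0$, and there is an exact sequence
\[
0\to S_2\to N^2\to N'\to0.
\]
In particular, $N$ and $N'$ generate $\cd_{fd}(\Gamma\op)$.

Let $L$ be $N$ or $N'$. We claim that $\Ext^1_J(N',L)=0$. In an extension of $N'$ by $L$, the arrows other than $a$ and $b$ act through maps from $N'$ to $L$. The relations
\[
ax_1+bx_2=0,\qquad ax_2+bx_3=0
\]
show that each value of $x_2$ is divisible by $uv$. These values are forms of degree $\leq1$, so $x_2=0$, and then $x_1=x_3=0$. The same argument applies to the $w_r$. Next, we have the relations
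\[
z_1a=0,\qquad z_1b+z_2a=0,\qquad z_2b=0.
\]
Evaluating them on $u$ and $v$, we see that $z_1$ and $z_2$ vanish on $u^2$, $uv$ and $v^2$. The same argument applies to the $y_r$. So the extension is one of Kronecker representations, and there it splits.

It follows that $N'$ and $\Sigma N$ form a simple-minded collection. By Theorem~\ref{T:main} and Lemma~\ref{L:linear}, it gives a reduced quiver with potential whose Ginzburg algebra is derived equivalent to $\Gamma$. By Lemma~\ref{L:ext}, the number of loops at the vertex corresponding to $N'$ is $\dim\Ext^1_J(N',N')=0$. Since both vertices of $Q$ carry loops, the two quivers are not isomorphic.\qed

\end{document}
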